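# The Inversion Problem for Periods of Primitive Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study K. Saito's problem of inverting, by automorphic functions, the period mapping of a primitive form of an isolated hypersurface singularity. If the number of variables is even, we show that there is no solution unless the singularity has type $A_1$, $A_2$, $A_3$ or $D_4$. For a surface singularity which is not simple, simple elliptic or a cusp, we show that the period mapping has finite fibers if and only if the geometric genus is one. In that case the Eisenstein series converge and are meromorphic functions of the parameters. For the fourteen exceptional singularities we prove injectivity on the full base space, including the direction of the modulus.

## Introduction

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ have an isolated singularity with Milnor number $\mu$, where $n\ge2$. Let $F(x,s)$ be a miniversal unfolding over a small ball $S\subset\mathbb C^\mu$. Put $X_s=\{x\in B: F(x,s)=0\}$, where $B$ is a closed Milnor ball. Let $D\subset S$ be the discriminant, and $U=S\setminus D$. We denote by $L$ the Milnor lattice, by $\Delta\subset L$ the set of vanishing cycles, and by $\mu_0$ the rank of the radical of the intersection form.

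Choose a primitive form $\zeta$ in the sense of K. Saito [17]; it exists by M. Saito [22]. The periods of $\zeta$, completed by further solutions of their differential equations when necessary, define the *period mapping*
$$P:\tilde U\to A .$$
Here $A$ is an affine space of dimension $\mu$, the monodromy group $\hat\Gamma$ is a group of affine transformations of $A$, and $\tilde U\to U$ is the covering with group $\hat\Gamma$. The mapping $P$ is equivariant and locally biholomorphic. See (1.1–2). For $f=y^2+x^3$ it is given by the two periods of the elliptic differential $dx/y$.

By an *automorphic function* we mean any $\hat\Gamma$-invariant meromorphic function on the open set $P(\tilde U)$. The inversion problem (see [17], [19], [20]) is to recover the parameters $s_i$ as automorphic functions, in the way that the Weierstrass coefficients are recovered from the period lattice. A solution requires $P$ to be injective. Even a solution up to finite ambiguity requires $\mu$ independent automorphic functions.

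For $n=3$, the simple, simple elliptic and cusp singularities were treated by Looijenga [10], [11], [12]; see also [18]. For the fourteen exceptional unimodal singularities, the period mapping was inverted on the hyperplane of $S$ where the modulus vanishes, using K3 surfaces. See [3], [13], [14]. For $n$ even and $f$ simple, K. Saito [19] proposed to construct the inverse from Eisenstein series, and the cases of rank two are worked out in [20]. We first show that this program cannot go beyond curves of genus one.

**0.1. Theorem.** *Assume $n$ is even, and $f$ is not of type $A_1$, $A_2$, $A_3$, $D_4$. Then the fiber of $P$ over almost every point of $P(\tilde U)$ has infinite image in $U$, and there are at most $\mu_0$ independent automorphic functions. See (2.3).*

Since $\mu_0+1$ is the number of branches when $n=2$, we get

**0.2. Corollary.** *For an irreducible plane curve singularity other than the ordinary cusp, every automorphic function is constant. This applies in particular to $A_{2g}$ $(g\ge2)$, $E_6$ and $E_8$.*

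Now let $n=3$, and let $p_g$ be the geometric genus of $(X_0,0)$. For $\gamma\in L$, let $\ell_\gamma$ be the affine function on $A$ such that $\ell_\gamma\circ P$ is the period along $\gamma$. The *Eisenstein series* are
$$\mathcal E_j=\sum_{\delta\in\Delta}\ell_\delta^{-2j}\qquad(2j>\mu).$$

**0.3. Theorem.** *Assume $n=3$, and $f$ is not simple, simple elliptic or a cusp. Let $S$ be sufficiently small.*

(i) *If $p_g\ge2$, the fiber of $P$ over almost every point of $P(\tilde U)$ has infinite image in $U$, and there are at most $\mu_0+1$ independent automorphic functions.*

(ii) *If $p_g=1$, the fibers of $P$ are finite, of bounded cardinality. The $\mathcal E_j$ converge to automorphic functions, and $\mu$ of them are independent. The functions $\mathcal E_j\circ P$ extend meromorphically to $S$.*

See (2.4) and (3.5). In (ii), finiteness cannot be replaced by injectivity, as the example $x^2+y^3+z^{11}$ shows. See (3.7). However, we have the following.

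**0.4. Theorem.** *Let $f$ be one of the fourteen weighted homogeneous exceptional unimodal singularities in three variables. Then $P$ is injective if the $\mu$-dimensional base $S$ is sufficiently small. So all the parameters, including the modulus, are holomorphic automorphic functions. See (3.6).*

We do not decide for which of the remaining singularities with $p_g=1$ the mapping $P$ is injective.

The negative assertions rest on Moore's ergodicity theorem and on the description of monodromy groups by A'Campo [1] and Ebeling [5]. The idea of applying Moore's theorem to periods is due to Kapovich [8] for abelian differentials, and to Verbitsky [25] for hyperkähler manifolds. For $A_4$ the fibers are curves of genus two, and the failure of injectivity is implicit in [8] and [15]. What has to be added here is the treatment of degenerate intersection forms.

For the positive assertions, we use the Riemann bilinear relations on the Milnor fiber, which hold up to a bounded error. Together with the formula for the determinant of periods, they give the extension of the Eisenstein series to $S$. It follows that equality of periods defines an analytic subset of $S\times S$, also at the origin. Then (0.4) is reduced to Looijenga's theorem [13] by counting dimensions. An inversion problem of a similar kind for the quantum cohomology of $\mathbb P^2$ was studied by Milanov [16], using other methods.

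Sect. 1 recalls the period mapping and describes its monodromy. Sect. 2 contains the proofs of (0.1) and (0.3)(i). The case $p_g=1$ occupies Sect. 3.

*Convention.* Meromorphic functions are called independent if their differentials are linearly independent at a general point. "Almost every" refers to the Lebesgue measure class. The exponents $\alpha_1\le\dots\le\alpha_\mu$ of $f$ are normalized to lie in $(0,n)$. The sign of the intersection form is chosen so that the Picard–Lefschetz transformations are $T_\delta\gamma=\gamma+\langle\gamma,\delta\rangle\delta$. For $n=3$ this is the usual form, with $\langle\delta,\delta\rangle=-2$. We assume $\mu\ge2$.

## 1. Period mappings of primitive forms

**1.1.** We recall what we need from [17] (see also [7]). The tangent sheaf of $S$ has a product $\circ$ with unit $e$ and Euler field $E$, and $h=\det(E\circ)$ is a reduced equation of $D$. The primitive form defines a flat torsion-free connection on $S$, and a flat endomorphism $N$ of the tangent sheaf whose eigenvalues are the exponents.

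We represent $\zeta$ by a nowhere vanishing relative holomorphic $n$-form. Put
$$\omega_s=\operatorname{res}\frac{\zeta}{F}\Big|_{X_s},\qquad k=[n/2]-1,\qquad I_\gamma=e^k\int_\gamma\omega_s\quad(\gamma\in L).$$
Consider the system
$$\xi\eta\,\phi=(\xi\circ\eta)\,e\,\phi,\qquad (E\circ\xi)\,e\,\phi=\bigl((N-k-2)\xi\bigr)\phi, \tag{1.1.1}$$
where $\xi,\eta$ run over the flat vector fields. It has the following properties.

(a) The solutions at a point of $U$ form a vector space $\mathcal S$ of dimension $\mu+1$, containing $1$ and the $I_\gamma$. If $1,\phi_1,\dots,\phi_\mu$ is a basis, then
$$\det(\partial\phi_i/\partial s_j)=h^{n/2-k-2}\cdot(\text{unit}). \tag{1.1.2}$$
This is a form of the formula for the determinant of periods of the Brieskorn lattice; cf. [24].

(b) Near a smooth point of $D$, the single-valued solutions have codimension at most one in $\mathcal S$. Indeed, (1.1.1) is a connection for $d\phi$ with a logarithmic pole along $D$, and its residue has rank one and trace $-1$ or $-1/2$.

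(c) Let $n=3$, and let $J_\gamma$ be the periods of $e^{-1}\zeta$. Then $\gamma\mapsto dJ_\gamma(s)$ is an isomorphism $L_{\mathbb C}\to T_s^*S$ for $s\in U$, and
$$(E\circ\xi)I_\gamma=\bigl((N-1)\xi\bigr)J_\gamma,\qquad EI_\gamma=(\alpha_1-1)I_\gamma . \tag{1.1.3}$$
As $E\circ$ is invertible on $U$, this gives
$$\dim\{\gamma\in L_{\mathbb C}: dI_\gamma=0\}\le\#\{i:\alpha_i=1\}. \tag{1.1.4}$$

**1.2.** Fix a base point of $U$, and put
$$A=\{x\in\mathcal S^*: x(1)=1\},\qquad \vec A=\{x\in\mathcal S^*:x(1)=0\},\qquad \ell_\gamma(x)=x(I_\gamma).$$
Let $\hat\Gamma$ be the monodromy group of (1.1.1), acting on $A$ by transposition. The period mapping $P:\tilde U\to A$ is the evaluation of solutions. It is locally biholomorphic by (1.1.2).

We denote by $\Gamma\subset\operatorname{Aut}(L)$ the usual monodromy group. Recall that the vanishing cycles form one $\Gamma$-orbit up to sign, and that the Dynkin diagram is connected. See [2].

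**1.3. Lemma.** *There is a linear map $L_{\mathbb C}\to\vec A$, $z\mapsto c_z$, such that $c_z(I_\gamma)=\langle\gamma,z\rangle$, and such that*
$$\tau_\delta(x)=x+\ell_\delta(x)\,c_\delta$$
*belongs to $\hat\Gamma$ for every $\delta\in\Delta$. The vectors $c_\delta$ $(\delta\in\Delta)$ form one $\hat\Gamma$-orbit up to sign.*

*Proof.* Let $\delta_1,\dots,\delta_\mu$ be a distinguished basis. Let $\sigma_i$ be the corresponding monodromy transformation of $\mathcal S$, and put $T_i=T_{\delta_i}$.

The function $I_{\delta_i}$ is nonzero, since near the corresponding point of $D$ it is a unit times $h^{n/2-k-1}$. It belongs to the image of $\sigma_i-1$, because $\langle L,\delta_i\rangle\ne0$. So (1.1)(b) implies
$$\sigma_i\phi=\phi+c_i(\phi)I_{\delta_i},$$
with $c_i\in\vec A$ and $c_i(I_\gamma)=\langle\gamma,\delta_i\rangle$.

Define $c$ by linearity from $c_{\delta_i}=c_i$, and put $\sigma_\delta\phi=\phi+c_\delta(\phi)I_\delta$ for $\delta\in L$. Then
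$$c_{T_i\delta}(\sigma_i\phi)=c_\delta(\phi)+c_i(\phi)\bigl(\langle\delta,\delta_i\rangle+\langle\delta_i,T_i\delta\rangle\bigr).$$
The last factor vanishes, both in the symmetric and in the skew-symmetric case. Thus
$$c_{T_i\delta}\circ\sigma_i=c_\delta,\qquad \sigma_i\sigma_\delta\sigma_i^{-1}=\sigma_{T_i\delta}.$$
The assertions follow, since $\tau_\delta$ is the transpose of $\sigma_\delta$ and the $T_i$ generate $\Gamma$. ∎

**1.4.** Let $L_0\subset L$ be a nondegenerate sublattice spanned by vanishing cycles. Let $\Gamma_0\subset\operatorname{Aut}(L_0)$ be the group generated by the $T_\delta$ with $\delta\in\Delta\cap L_0$. Put
$$A_0=\{x\in A:\ell_\gamma(x)=0\ \text{ for }\gamma\in L_0\}.$$
Then $(a,z)\mapsto a+c_z$ is an isomorphism
$$A_0\times L_{0,\mathbb C}\simeq A,\qquad \ell_\gamma(a,z)=\langle\gamma,z\rangle\quad(\gamma\in L_0). \tag{1.4.1}$$
For $\delta\in\Delta\cap L_0$ we have $\tau_\delta(a,z)=(a,T_\delta^{\pm1}z)$. So $\hat\Gamma$ contains $\Gamma_0$, acting on the second factor only.

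If $\mu_0=0$, we can take $L_0=L$. Then $A=L_{\mathbb C}$ and $\hat\Gamma=\Gamma$.

**1.5.** Assume $n=3$, and $f$ is not simple, simple elliptic or a cusp. This is equivalent to $\alpha_1<1$. Let $R$ be the radical of $L$, and $(\mu_+,\mu_-)$ the signature of $L/R$. By [4], [21], [23] we have
$$\mu_0+\mu_+=2p_g,\qquad p_g=\#\{i:\alpha_i\le1\},\qquad \mu_+\ge2\,\#\{i:\alpha_i<1\}\ge2. \tag{1.5.1}$$
We also have $\mu_-\ge6$, because $f$ is adjacent to $E_6$.

By Ebeling [5], the image of $\Gamma$ in the orthogonal group of $L/R$ has finite index, and
$$\Delta=\{\delta\in L:\langle\delta,\delta\rangle=-2,\ \langle\delta,L\rangle=\mathbb Z\}.$$
In particular $\Delta+R=\Delta$. So for any complement $L_0$ of $R$ in $L$, the set $\Delta\cap L_0$ maps onto the image of $\Delta$ in $L/R$. Consequently:

(1.5.2) *Every complement $L_0$ of $R$ is spanned by vanishing cycles, and $\Gamma_0$ has finite index in its orthogonal group.*

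## 2. Ergodicity of the monodromy

**2.1.** Let $L_0$ be as in (1.4), and let $H$ be the identity component of the isometry group of $L_{0,\mathbb R}$. We call $L_0$ *arithmetic* if $H$ is noncompact with simple Lie algebra, and $\Gamma_0$ has finite index in the isometry group of $L_0$. In this case $\Lambda=\Gamma_0\cap H$ is a lattice in $H$, by the theorem of Borel and Harish-Chandra.

For $z\in L_{0,\mathbb C}$, let $\Pi_z$ be the real span of $\operatorname{Re}z$ and $\operatorname{Im}z$. Using (1.4.1), let $A(L_0)\subset A$ be the open set of pairs $(a,z)$ such that $\Pi_z$ is a nondegenerate plane and the isometry group of $\Pi_z^\perp$ is noncompact.

We use Moore's theorem in the following form (see [26, Ch. 2]). Let $H$ be a connected noncompact simple Lie group with finite center, and $H'$ a closed noncompact subgroup. Then any lattice of $H$ acts ergodically on $H/H'$.

**2.2. Proposition.** *Assume $L_0$ is arithmetic.*

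(i) *For almost every $x\in A(L_0)\cap P(\tilde U)$, the image of $P^{-1}(x)$ in $U$ is infinite.*

(ii) *If $A(L_0)\cap P(\tilde U)$ is nonempty, every automorphic function is annihilated by the complexified Lie algebra of $H$.*

*Proof.* Consider the map sending $(a,z)\in A(L_0)$ to $a$ together with the Gram matrix of $\operatorname{Re}z,\operatorname{Im}z$. It is a submersion. By Witt's theorem, the $H$-orbits are the connected components of its fibers. They have positive dimension and noncompact stabilizers. By Moore's theorem, almost every point of each $H$-orbit $O$ has a dense $\Lambda$-orbit in $O$.

The points $x$ which are not isolated in $\Lambda x$ form a Borel set. By Fubini's theorem, it has full measure in $A(L_0)$. Let $x=P(w)$ be such a point, and take $\lambda_j\in\Lambda$ such that the points $\lambda_jx$ are distinct and tend to $x$.

Let $W$ be a neighborhood of $w$ on which both $P$ and the projection to $U$ are injective. For $j\gg0$ we have $\lambda_jx=P(w_j)$ with $w_j\in W$. The points $\lambda_j^{-1}w_j$ belong to $P^{-1}(x)$. Their images in $U$ are those of the $w_j$, and hence are distinct. This proves (i).

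Let $\varphi$ be an automorphic function, and $\Omega\subset P(\tilde U)$ the dense invariant open set where it is holomorphic. If an $H$-orbit $O\subset A(L_0)$ meets $\Omega$, then $O\cap\Omega$ contains a $\Lambda$-orbit which is dense in $O$. So $\varphi$ is constant on $O\cap\Omega$. Therefore the Lie algebra of $H$ annihilates $\varphi$ on a nonempty open set. Since $P(\tilde U)$ is connected, we get (ii). ∎

**2.3.** *Proof of Theorem* (0.1). The singularity is adjacent to $A_4$. For simple singularities this is seen from the Dynkin diagrams, and the others are adjacent to $E_6$. See [2].

So $L$ contains a chain of four vanishing cycles of type $A_4$. They span a unimodular symplectic lattice $L_0$ of rank four. By A'Campo [1], $\Gamma_0$ contains the congruence subgroup of level two of $Sp(4,\mathbb Z)$. Thus $L_0$ is arithmetic.

The orthogonal complement of a nondegenerate plane has isometry group $SL(2,\mathbb R)$. Hence $A(L_0)$ has full measure in $A$, and the first assertion follows from (2.2)(i).

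Let $\varphi$ be automorphic, and $\delta\in\Delta\cap L_0$. The map $z\mapsto\langle\delta,z\rangle\delta$ belongs to the Lie algebra of $H$, and corresponds to the vector field $\ell_\delta c_\delta$ on $A$. By (2.2)(ii), the constant vector field $c_\delta$ annihilates $\varphi$. By (1.3) and the invariance of $\varphi$, the same holds for every $\delta\in\Delta$. These vectors span a space of dimension at least $\mu-\mu_0$, since $c_z(I_\gamma)=\langle\gamma,z\rangle$. This gives the second assertion. ∎

**2.4.** *Proof of Theorem* (0.3)(i). By (1.5), every complement $L_0$ of $R$ is arithmetic. The general orbits of its complex orthogonal group have dimension $\mu-\mu_0-1$. So by (2.2) it is enough to show that countably many sets $A(L_0)$ cover almost all of $A$.

Let $\Pi_z$ be a nondegenerate plane. Since $\mu_-\ge6$, the space $\Pi_z^\perp$ is indefinite unless $\mu_+=2$ and $\Pi_z$ is positive definite. So a single complement suffices if $\mu_+\ge3$.

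Assume $\mu_+=2$. By (1.5.1),
$$\mu_0=2p_g-2>p_g-1\ge\#\{i:\alpha_i=1\}.$$
By (1.1.4) there is $r\in R$ such that $\ell_r$ is not constant. Fix a complement $L_0$ and $\delta\in\Delta\cap L_0$. For $m\in\mathbb Z$, put
$$L_m=\{\gamma+m\langle\gamma,\delta\rangle r:\gamma\in L_0\}.$$
This is another complement of $R$, naturally isometric to $L_0$. Let $z_m(x)\in L_{0,\mathbb C}$ be the second coordinate of $x$ in the decomposition (1.4.1) for $L_m$. Then
$$\langle\gamma,z_m(x)\rangle=\ell_\gamma(x)+m\langle\gamma,\delta\rangle\ell_r(x)\qquad(\gamma\in L_0),$$
that is, $z_m=z_0+m\,\ell_r\,\delta$. At a fixed point $x$ we get
$$\langle z_m,\bar z_m\rangle=-2m^2|\ell_r(x)|^2+O(m).$$
So if $\ell_r(x)\ne0$, then $\Pi_{z_m}$ is not positive definite for large $m$. For almost every $x$ we have $\ell_r(x)\neq0$, and all the $\Pi_{z_m}$ are nondegenerate planes. Hence $\bigcup_mA(L_m)$ has full measure. ∎

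**2.5.** *Remarks.* (i) Under the assumptions of (0.1) or (0.3)(i), the Eisenstein series diverge almost everywhere. Indeed, let $\lambda_jx\to x$ be as in (2.2). For $\delta\in\Delta\cap L_0$, the numbers $\ell_{\lambda_j^{-1}\delta}(x)=\ell_\delta(\lambda_jx)$ are bounded. As $L_0$ is spanned by finitely many vanishing cycles, the set of the $\lambda_j^{-1}\delta$ is infinite for one of them. So the terms of the series do not tend to zero.

(ii) If $\mu_0=0$ in (0.3)(i), the bound is attained by the automorphic function $\langle z,z\rangle$.

## 3. Geometric genus one

In this section $n=3$, $\alpha_1<1$ and $p_g=1$. By (1.5.1) we have $\mu_0=0$ and $\mu_+=2$. By (1.4), the period point $z=P(s)\in L_{\mathbb C}$ is characterized by
$$\langle\gamma,z\rangle=\int_\gamma\omega_s\qquad(\gamma\in L).$$
Put
$$\mathcal D=\{z\in L_{\mathbb C}:\langle z,\bar z\rangle>|\langle z,z\rangle|\}.$$
This is the set of $z$ such that $\Pi_z$ is a positive definite plane. The group $\Gamma$ acts properly discontinuously on $\mathcal D$, since it does so on the symmetric space of such planes.

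Let $\Sigma\subset S$ be the analytic subset over which $X_s$ has a singular point that is not simple. It lies in the singular locus of $D$, and so has codimension at least two.

**3.1. Proposition.** *The single-valued function $\langle z,z\rangle$ on $U$ extends to a holomorphic function $q$ on $S$. The function $\langle z,\bar z\rangle$ tends to $+\infty$ at every point of $\Sigma$. In particular, after shrinking $S$, we have*
$$\langle z,\bar z\rangle\ge|\langle z,z\rangle|+1\quad\text{on }U. \tag{3.1.1}$$

*Proof.* We may assume that the family is defined near the closure of $S$. Closed collars of the boundaries $\partial X_s$ form a trivial $C^\infty$ fibration, with fiber $C$, say. Since the intersection form is nondegenerate, $H^2(C,\mathbb C)=0$.

The forms $\omega_s|_C$ are closed and bounded in the $C^\infty$ topology. By the open mapping theorem, $\omega_s|_C=d\eta_s$ with $\eta_s$ bounded in the $C^1$ norm. Let $\chi$ be a function on $C$, equal to $1$ near $\partial X_s$ and to $0$ near the inner boundary. For $s\in U$, the form
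$$\omega_s'=\omega_s-d(\chi\eta_s)$$
has compact support in the interior of $X_s$, and is Poincaré dual to $z$. Since $\omega_s\wedge\omega_s=0$, we get
$$\langle z,z\rangle=\int_{X_s}\omega_s'\wedge\omega_s'=O(1),\qquad \langle z,\bar z\rangle=\int_{X_s}\omega_s\wedge\bar\omega_s+O(1),$$
uniformly on $U$. The first assertion follows from the Riemann extension theorem.

The integral of $\omega_s\wedge\bar\omega_s$ over the smooth part of $X_s$ is a lower semicontinuous function $S\to(0,\infty]$. By Laufer [9], a generator of the dualizing sheaf of a normal Gorenstein surface is locally square integrable only if the singularity is rational, that is, simple. So this function is infinite on $\Sigma$, and the second assertion follows. The last one holds because $0\in\Sigma$. ∎

We assume (3.1.1) from now on.

**3.2. Lemma.** *Every $a\in S\setminus\Sigma$ has a neighborhood $S_a$ with a finite Galois covering $S_a'\to S_a$, branched along $D$, such that $S_a'$ is smooth and $P$ extends to a locally biholomorphic map $S_a'\to\mathcal D$. Hence $P$ induces a holomorphic map with discrete fibers*
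$$\bar P:S\setminus\Sigma\to\mathcal D/\Gamma .$$

*Proof.* We use the openness of versality and the description of the discriminants of simple singularities (see [2]). Near $a$, the space $S$ is the product of a manifold and a germ $\mathfrak h/W$. Here $W$ is the product of the Weyl groups of the singular points of $X_a$, and $D$ is the branch locus. The local monodromy on $L$ factors through $W$.

Let $S_a'$ be the covering obtained from $\mathfrak h$. The periods are single-valued on it, outside the mirrors. Near a smooth point of $D$ they are holomorphic functions of $s$ and $h^{1/2}$. By Hartogs' theorem they extend to $S_a'$, and the extension takes values in $\mathcal D$ by (3.1.1).

The Jacobian of $S_a'\to S_a$ is a unit times $h^{1/2}$. By (1.1.2), the Jacobian of $S_a'\to\mathcal D$ is therefore a unit. ∎

**3.3. Proposition.** *For $2j>\mu$ the series $\mathcal E_j$ converges to a $\Gamma$-invariant meromorphic function on $\mathcal D$. The function $\mathcal E_j\circ P$ extends to a meromorphic function $g_j$ on $S$, whose polar set $D'\supset D$ does not depend on $j$. The common level sets of the $g_j$ in $S\setminus D'$ are countable.*

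*Proof.* For $z\in\mathcal D$, write $\delta=\delta'+\delta''$ with $\delta'\in\Pi_z$ and $\delta''\in\Pi_z^\perp$. The space $\Pi_z^\perp$ is negative definite, and
$$-\langle\delta'',\delta''\rangle=\langle\delta',\delta'\rangle+2.$$
Moreover $\langle\delta',\delta'\rangle$ is comparable to $|\ell_\delta(z)|^2$. So for a fixed norm on $L_{\mathbb R}$ we have
$$\|\delta\|\le \mathrm{const}\,(1+|\ell_\delta(z)|),$$
locally uniformly in $z$. Thus the hyperplanes $\{\ell_\delta=0\}$ are locally finite in $\mathcal D$. The series converges normally on each compact set, after finitely many terms are omitted.

Each of these hyperplanes determines $\delta$ up to sign, so the polar set of $\mathcal E_j$ is exactly their union. By (3.2), $\mathcal E_j\circ P$ is meromorphic on $S\setminus\Sigma$, with polar set independent of $j$. This set contains $D\setminus\Sigma$, where a vanishing cycle has period zero. The function extends to $S$ by Levi's theorem.

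Let $z$ lie on none of the hyperplanes, and let $j_0$ be the least integer greater than $\mu/2$. For small $t$,
$$\sum_{j\ge j_0}\mathcal E_j(z)\,t^{2j}=\sum_{\delta\in\Delta}\frac{(t/\ell_\delta(z))^{2j_0}}{1-(t/\ell_\delta(z))^2}.$$
The right side is meromorphic on $\mathbb C$, and its poles are the numbers $\ell_\delta(z)$. So the values $\mathcal E_j(z)$ determine the countable set of these numbers. As $\Delta$ contains a basis of $L$, only countably many $z$ give the same values. The last assertion follows because $P$ is locally biholomorphic. ∎

**3.4. Proposition.** *Let $\mathcal R$ be the closure in $S\times S$ of*
$$\mathcal R_U=\{(s,s')\in U\times U:\bar P(s)=\bar P(s')\}.$$
*Then $\mathcal R$ is an analytic subset of pure dimension $\mu$. If $(a,a')\in\mathcal R$, then either $a,a'\in\Sigma$, or $a,a'\notin\Sigma$ and $\bar P(a)=\bar P(a')$.*

*Proof.* By proper discontinuity, $\mathcal R_U$ is closed in $U\times U$, and is locally a finite union of graphs of biholomorphic maps. So it is analytic of pure dimension $\mu$. Put $U'=S\setminus D'$. Then $\mathcal R'=\mathcal R_U\cap(U'\times U')$ is dense in $\mathcal R_U$.

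Write $g_j=a_j/b_j$, where $a_j,b_j$ are holomorphic on the ball $S$ and $b_j$ vanishes only on $D'$. Let $Z\subset S\times S$ be the analytic subset defined by the equations
$$a_j(s)\,b_j(s')=a_j(s')\,b_j(s)\qquad(2j>\mu).$$
Put $Z'=Z\cap(U'\times U')$. By (3.3), the first projection of $Z'$ has countable fibers, so $\dim Z'\le\mu$. Since $\mathcal R'\subset Z'$, the set $\mathcal R'$ is a union of irreducible components of $Z'$. Its closure $\mathcal R$ is then a union of irreducible components of $Z$.

The function $\langle z,\bar z\rangle$ takes the same value at $s$ and $s'$ for $(s,s')\in\mathcal R_U$. It is bounded near each point of $S\setminus\Sigma$ by (3.2), and tends to infinity at each point of $\Sigma$ by (3.1). Together with the continuity of $\bar P$, this gives the second assertion. ∎

**3.5.** *Proof of Theorem* (0.3)(ii). Convergence and meromorphic extension were shown in (3.3). If the differentials of the $g_j$ had rank less than $\mu$ everywhere, the common level set through a point of maximal rank would have positive dimension. This contradicts (3.3), so $\mu$ of the $g_j$ are independent.

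For $s\in U$, the fiber of $\mathcal R$ over $s$ is a discrete analytic subset of $S$, by (3.2) and (3.4). Let $S'$ be a smaller closed ball. By Gabrielov [6], the fibers of the projection of the compact semianalytic set $\mathcal R\cap(S'\times S')$ have a bounded number of connected components. So the fibers of $\bar P$ on $U\cap S'$ have bounded cardinality.

Finally, two points of $P^{-1}(z)$ with the same image in $U$ differ by an element of the stabilizer of $z$. This is a finite subgroup of $GL(\mu,\mathbb Z)$, so its order is bounded in terms of $\mu$. ∎

**3.6.** *Proof of Theorem* (0.4). These singularities satisfy $\alpha_1<1$ and $p_g=1$. Give $f$ degree one, and take $F=f+\sum s_im_i$, where the $m_i$ are a monomial basis of the Milnor algebra with $\deg m_i=\alpha_i-\alpha_1$. Then
$$E=\sum(1+\alpha_1-\alpha_i)\,s_i\,\partial/\partial s_i .$$
All the parameters have positive weight, except the modulus $u=s_\mu$, which has weight $2(\alpha_1-1)<0$. Put $S_-=\{u=0\}$.

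In the Brieskorn lattice write $\zeta=\sum v_i(s)[m_i\,dx]$. By (1.1.3), $v_i$ is homogeneous of weight $\alpha_1-\alpha_i$, which is negative for $i>1$. So over $S_-$ the class $\zeta$ is a nonzero constant multiple of $[dx]$. For this form we have Looijenga's theorem [13] (see also [3], [14]):

(3.6.1) *The map $\bar P$ is injective on $S_-\cap U$.*

The function $q$ of (3.1) has the same weight as $u$. Since the other parameters have positive weight, $q=cu+O(u^2)$ with $c\in\mathbb C$. The differential $dq=2\langle z,dz\rangle$ vanishes nowhere on $U$, because $z\ne0$ and $P$ is locally biholomorphic. As $S_-$ meets $U$, we get $c\ne0$. After shrinking $S$ we have
$$S_-=\{q=0\}. \tag{3.6.2}$$

In the base of a versal deformation, the fibers with a singularity that is not simple occur in codimension at least $7$. If the corank is at most two, they occur in codimension at least $8$. See [2]. Among the fourteen singularities, those of corank three have $\mu\le12$, and those of corank two have $\mu\le14$. In both cases
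$$2\dim\Sigma<\mu-1. \tag{3.6.3}$$

Let $\mathcal R_1$ be an irreducible component of $\mathcal R$ containing $(0,0)$, and put
$$Y=\{(s,s')\in\mathcal R_1:q(s)=0\}.$$
Then $Y$ is nonempty, and has dimension at least $\mu-1$ at each point. Since $q(s)=q(s')$ on $\mathcal R$, we have $Y\subset S_-\times S_-$ by (3.6.2).

By (3.6.3), $Y$ is not contained in $\Sigma\times\Sigma$. On the nonempty open set $Y\setminus(\Sigma\times\Sigma)$, both projections to $S_-$ have discrete fibers, by (3.2) and (3.4). As $\dim(D\cap S_-)=\mu-2$, the set $Y$ contains a point of $U\times U$. By (3.6.1) this point has the form $(a,a)$.

Choose a local branch of $P$ at $a$. Near $(a,a)$, the set $\mathcal R$ is the union of the graphs of the maps $P^{-1}\gamma P$, where $\gamma\in\Gamma$ fixes $P(a)$. Such a map preserves $q$, and hence $S_-$. It is the identity on $S_-$ by (3.6.1). So $\gamma$ fixes a nonempty open subset of the quadric $\langle z,z\rangle=0$, and therefore $\gamma=1$. Thus $\mathcal R$ coincides with the diagonal near $(a,a)$, and $\mathcal R_1$ is the diagonal.

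The other components of $\mathcal R$ form a locally finite family and miss the origin. After shrinking $S$ again, $\mathcal R$ is the diagonal.

Suppose now $P(w)=P(w')$ with $w,w'\in\tilde U$. Then $w'=\gamma w$ for some $\gamma\in\Gamma$ fixing $P(w)$. The graph of the local map $P^{-1}\gamma P$ lies in $\mathcal R$. So $\gamma$ is the identity on an open subset of $L_{\mathbb C}$, and $w'=w$. ∎

**3.7.** *Examples.* (i) $f=x^2+y^3+z^7$. Here $\mu=12$, and the modulus is the coefficient of $yz^5$. By (0.4), $\tilde U$ is an open subset of the $12$-dimensional domain $\mathcal D$. By (3.6.2), the previously known part is its intersection with the quadric $\langle z,z\rangle=0$.

(ii) $f=x^2+y^3+z^{11}$. Here $\alpha_1=61/66$ and $\alpha_2=67/66$, so $p_g=1$ and the fibers of $P$ are finite. Take the unfolding by a monomial basis as in (3.6). The flow of $E$ for imaginary time $\theta$ preserves $U$ and lifts to $\tilde U$. By (1.1.3) it multiplies $P$ by $e^{-5\theta/66}$, while it multiplies the constant term $s_1$ by $e^\theta$. For $\theta=2\pi i\cdot66/5$, the period point is unchanged and $s_1$ is multiplied by a primitive fifth root of unity. So a general fiber has at least five points.

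(iii) $f=x^2+y^3+z^{12}$. Here $p_g=2$ and $\mu_+=\mu_0=2$, so almost all fibers of $P$ are infinite. This is the case of (2.4) where the complement of the radical has to be varied.
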